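\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\On}{{\mathcal O}_n}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\cc}{{\mathbb C}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spn}{span}

\title{On Exit Times from the Diagonal for Endomorphisms of the Cuntz Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Hong, Skalski and Szyma\'nski which decides in finitely many steps whether the endomorphism of $\On$ defined by a unitary $n^k\times n^k$ matrix preserves the diagonal MASA. It is also shown that testing the first $n^{k-1}$ levels of the diagonal is always enough, and that this number is optimal.
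\end{abstract}

\noindent{\bf MSC 2020}: 46L05, 46L40, 46L55

\section{Introduction}

Cuntz showed in \cite{Cun2} that every unital endomorphism of $\On$ has the form $\lambda_w$ for a unique unitary $w$, and that $\lambda_w$ preserves the diagonal MASA $\D_n$ whenever $w$ normalizes it. The converse of the latter statement fails. Hong, Skalski and Szyma\'nski gave examples of this in \cite{HSS}, and in their main result, \cite[Theorem 4.1]{HSS}, they found a criterion valid for all unitaries $w$ in the matrix algebras $\F_n^k$. They attach to $w$ an increasing sequence of subspaces $\fS_r\subseteq\F_n^{k-1}$ and prove that if the first repetition in this sequence occurs at step $R$, then invariance of $\D_n$ need only be tested on its first $R$ levels.

The criterion is discussed in the survey \cite{CHS}, but the only proof known to us is the original one. It carries five assertions through a simultaneous induction, among them an expansion over all multi-indices of length $r$, and it treats the steps before and after $R$ separately.

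In the present note we keep track of a single number instead. The \emph{exit time} of a subspace is the number of applications of $\Ad w\circ\varphi$, with $\varphi$ the canonical shift, needed to move it out of the diagonal. If $\lambda_w$ maps exactly $N$ levels of $\D_n$ into $\D_n$, then $\fS_0,\fS_1,\ldots,\fS_N$ turn out to have exit times $\infty,N,N-1,\ldots,1$. These spaces are therefore distinct, so $N<R$, which is the theorem.

The spaces $\fS_r$, the use of $\Ad w\circ\varphi$ and the commutation relation behind Lemma \ref{blocks} come from \cite{HSS}, although no result of that paper is assumed. Stabilizing sequences of subspaces of $\F_n^{k-1}$ were used earlier by Conti and Pinzari \cite{CP} and, to decide invertibility of $\lambda_w$, by Conti and Szyma\'nski \cite{CS}. Counting down from a shortest failure is a classical device in automata theory. It underlies Moore's bound on the length of an experiment distinguishing two states of a finite machine, \cite{M}.

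Section \ref{prelim} fixes the notation, and Section \ref{main} contains the whole proof. In Section \ref{levels} we read off a bound independent of $w$ and show by an example that it cannot be lowered.

\section{Notation and preliminaries}\label{prelim}

Let $n\geq2$. The Cuntz algebra $\On$ of \cite{Cun1} is generated by isometries $S_1,\ldots,S_n$ whose range projections $P_j=S_jS_j^*$ add up to $1$. For a unitary $w\in\U(\On)$, the endomorphism $\lambda_w$ is given by $\lambda_w(S_j)=wS_j$. The canonical shift is the endomorphism $\varphi(x)=\sum_jS_jxS_j^*$. These definitions give at once
\begin{equation}\label{intertwine}
\lambda_w(P_j)=wP_jw^*,\qquad \lambda_w\circ\varphi=(\Ad w\circ\varphi)\circ\lambda_w .
\end{equation}

For a multi-index $\alpha$ of length $m$ put $S_\alpha=S_{\alpha_1}\cdots S_{\alpha_m}$. The elements $S_\alpha S_\beta^*$, with $\alpha$ and $\beta$ of length $m$, are matrix units. They span an algebra $\F_n^m$, which we identify with $M_n(\cc)^{\otimes m}$, and we put $\F_n^0=\cc1$. In this picture the inclusion $\F_n^m\subseteq\F_n^{m+1}$ is $b\mapsto b\otimes1$, while $\varphi(b)=1\otimes b$. The diagonal matrices in $\F_n^m$ form the algebra $\D_n^m$. We write $\F_n$ and $\D_n$ for the closures of $\bigcup_m\F_n^m$ and $\bigcup_m\D_n^m$, so that $\D_n\cap\F_n^m=\D_n^m$. Note that $\F_n^m$ commutes with $\varphi^m(\F_n)$, and that $\D_n^m$ is generated by the algebras $\varphi^t(\D_n^1)$ with $0\leq t<m$.

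\section{Invariance of the diagonal}\label{main}

Fix $k\geq1$ and $w\in\U(\F_n^k)$, and put $T=\Ad w\circ\varphi$. Every $a\in\F_n^k$ is an $n\times n$ block matrix,
$$ a=\sum_{i,j=1}^nE_{ij}(a)\,\varphi^{k-1}(S_iS_j^*),\qquad E_{ij}(a)\in\F_n^{k-1}. $$
For a subspace $X\subseteq\F_n^k$, let $E(X)=\spn\{E_{jj}(a):a\in X,\ 1\leq j\leq n\}$.

We define the \emph{exit time} of a subspace $X\subseteq\F_n$ as
$$ e(X)=\inf\{t\geq0:T^t(X)\not\subseteq\D_n\}\in\{0,1,\ldots,\infty\}. $$
Thus $e(X)\geq1$ means that $X\subseteq\D_n$, and in that case $e(T(X))=e(X)-1$. Also $e(X+Y)=\min\{e(X),e(Y)\}$ and $e(\cc1)=\infty$.

\begin{lemma}\label{blocks}
If $X$ is a subspace of $\F_n^k$ with $e(X)\geq1$, then $e(E(X))=e(X)$.
\end{lemma}

\begin{proof}
Each $a\in X$ is diagonal, so $a=\sum_jE_{jj}(a)\varphi^{k-1}(P_j)$. Since $w\in\F_n^k$, the homomorphism $T$ agrees with $\varphi$ on $\varphi^{k-1}(\F_n)$ and maps $\F_n^m$ into $\F_n^{m+1}$ for $m\geq k-1$. Hence for every $t\geq0$,
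$$ T^t(a)=\sum_{j=1}^nT^t(E_{jj}(a))\,\varphi^{k-1+t}(P_j),\qquad T^t(E_{jj}(a))\in\F_n^{k-1+t}. $$
This is the block diagonal matrix with blocks $T^t(E_{jj}(a))$, and it is diagonal exactly when all its blocks are.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.1]{HSS}}]\label{criterion}
For $w\in\U(\F_n^k)$, consider the subspaces of $\F_n^{k-1}$ given by
$$ \fS_0=\cc1,\qquad \fS_1=E(w\D_n^1w^*),\qquad \fS_{r+1}=\fS_r+E(T(\fS_r))\quad(r\geq1). $$
They increase, so there is a least $R\geq1$ with $\fS_R=\fS_{R-1}$. The inclusions $\lambda_w(\D_n)\subseteq\D_n$ and $\lambda_w(\D_n^R)\subseteq\D_n$ are equivalent.
\end{theorem}

\begin{proof}
Put $N=e(w\D_n^1w^*)$. By \eqref{intertwine} we have $T^t(w\D_n^1w^*)=\lambda_w\varphi^t(\D_n^1)$, and so
\begin{equation}\label{level}
\lambda_w(\D_n^m)\subseteq\D_n\quad\Longleftrightarrow\quad m\leq N.
\end{equation}
In particular, $\lambda_w(\D_n)\subseteq\D_n$ if and only if $N=\infty$. It is therefore enough to show that $1\leq N<\infty$ implies $N<R$.

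Let $1\leq N<\infty$. The lemma gives $e(\fS_1)=N$. Whenever $e(\fS_r)\geq2$, it also applies to $T(\fS_r)\subseteq\F_n^k$ and gives
$$ e(\fS_{r+1})=\min\{e(\fS_r),\,e(T(\fS_r))\}=e(\fS_r)-1. $$
Consequently,
\begin{equation}\label{countdown}
\fS_0,\ \fS_1,\ \fS_2,\ \ldots,\ \fS_N\quad\text{have exit times}\quad\infty,\ N,\ N-1,\ \ldots,\ 1.
\end{equation}
Hence no two of these spaces coincide, and $N<R$.
\end{proof}

\section{The number of levels to be tested}\label{levels}

A dimension count, like the one made for the invertibility problem in \cite[Corollary 3.3]{CS}, now yields a version of the criterion in which $R$ need not be computed.

\begin{corollary}\label{uniform}
Let $w\in\U(\F_n^k)$ and $q=n^{k-1}$. If $\lambda_w(\D_n^q)\subseteq\D_n$, then $\lambda_w(\D_n)\subseteq\D_n$.
\end{corollary}

\begin{proof}
By \eqref{level}, $N\geq q$. If $N$ were finite, \eqref{countdown} would give
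$$ \cc1=\fS_0\subsetneq\fS_1\subsetneq\cdots\subsetneq\fS_N\subseteq\D_n^{k-1}, $$
and thus $N+1\leq\dim\D_n^{k-1}=q$, a contradiction.
\end{proof}

For $k=1$ the bound $q=1$ is clearly optimal. The next example shows that it is optimal for all other $k$ as well. It imitates the counter automata which show that Moore's bound is sharp.

\begin{example}
Let $k\geq2$ and let $p_1,\ldots,p_q$ be the minimal projections of $\D_n^{k-1}$. Pick a non-diagonal rank one projection $y\leq p_1+p_q$ in $\F_n^{k-1}$. As $y$ is orthogonal to $p_2,\ldots,p_{q-1}$, there is a $v\in\U(\F_n^{k-1})$ with
$$ vp_iv^*=p_{i+1}\quad(1\leq i\leq q-2),\qquad vp_{q-1}v^*=y. $$
Let $s\in\U(\F_n^k)$ rotate the tensor factors, so that $s(x\otimes b)s^*=b\otimes x$ for $x\in\F_n^1$ and $b\in\F_n^{k-1}$. Let $z\in\F_n^1$ be the permutation matrix of an $n$-cycle. In $\F_n^k=\F_n^{k-1}\otimes\F_n^1$ put
$$ c=p_1\otimes z+(1-p_1)\otimes1,\qquad w=c\,(v\otimes1)\,s. $$
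For $x\in\D_n^1$ and $b\in\F_n^{k-1}$ we then have
$$ wxw^*=p_1\otimes zxz^*+(1-p_1)\otimes x,\qquad T(b)=c\,(vbv^*\otimes1)\,c^*. $$
The first formula shows that $w\D_n^1w^*\subseteq\D_n$ and $\fS_1=\spn\{1,p_1\}$. The second shows that $T(p_i)=p_{i+1}$ for $i\leq q-2$. It also shows that $T(p_{q-1})=c(y\otimes1)c^*$ is not diagonal, because $c$ is a permutation matrix. By Lemma \ref{blocks}, $N=e(\fS_1)=q-1$, that is,
$$ \lambda_w(\D_n^{q-1})\subseteq\D_n\qquad\text{but}\qquad\lambda_w(\D_n^q)\not\subseteq\D_n. $$

Moreover, $\fS_r=\spn\{1,p_1,\ldots,p_r\}$ for $r\leq q-1$, so $\fS_{q-1}=\D_n^{k-1}$. The diagonal entries of $z$ vanish, and hence $E_{jj}(T(p_{q-1}))=p_1yp_1+p_qyp_q$ lies in $\D_n^{k-1}$ for every $j$. Thus $R=q$, and the same unitary shows that $R$ cannot be replaced by $R-1$ in Theorem \ref{criterion}.
\end{example}

\end{document}
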